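\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\usepackage[all]{xy}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\PP}{\mathbb P}
\newcommand{\AAA}{\mathbb A}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Kb}{\bar K}

\begin{document}

\begin{abstract}
We construct a deterministic encoding into the Jacobian of every curve, and into every abelian variety, over a large enough finite field. There is no restriction on the genus, on the characteristic, or on the congruence class of the size of the field. The encoding is well distributed, and it gives an indifferentiable hash function into every Jacobian. It uses no radicals. In characteristic at least $5$ we also encode into almost all curves of genus $3$, and into a positive proportion of the curves of genus $4$.
\end{abstract}

\title{Odd fibers and encodings into all Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}
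\maketitle

\section{Introduction}

Let $K$ be the field with $q$ elements, let $C/K$ be a curve of genus $g$, and let $J$ be its Jacobian. We ask for maps from $K$ to $J(K)$, or to $C(K)$, that have small fibers and can be evaluated in deterministic polynomial time. Such maps are called encodings. Protocols based on discrete logarithms need them in order to hash into the group $J(K)$. Random trials produce points easily. The difficulty is to find a procedure that never fails.

For elliptic curves the problem was solved by Shallue and van de Woestijne \cite{SW}, following Ska{\l}ba \cite{Sk}. Icart \cite{Ic} gave a simpler solution with one cube root when $q\equiv 2 \bmod 3$. Ulas \cite{Ul}, Fouque and Tibouchi \cite{FT}, and Kammerer, Lercier and Renault \cite{KLR} treated special families of hyperelliptic curves. Couveignes and Lercier \cite{CL} explained the role of radicals in terms of torsors under solvable group schemes, and reached a positive proportion of the genus $2$ curves. Recently Fadavi and Jao \cite{FJ} found injective encodings for the genus $2$ curves that have a point of a certain special kind. Brier et al.\ \cite{Br} and Farashahi et al.\ \cite{FFSTV} showed how to turn such encodings into hash functions. In all these works one reaches the Jacobian through the curve, and the curve must have a suitable shape. We know of no published encoding into the Jacobian of a general curve of any genus $g\ge 3$.

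In this paper we encode into the Jacobian of \emph{every} curve (Theorem~\ref{th:jac}). The genus is fixed but arbitrary, and $q$ is any large enough prime power, odd or even. The input is the curve, one rational point on it and, for odd $q$, one non-square in $K$. From there on everything is deterministic and unconditional. An evaluation costs $O(\log q)$ field operations, as for Icart's map. The character sums of the encoding have square root cancellation, and we obtain a hash function into $J(K)$ that is indifferentiable from a random oracle. The construction extends to all abelian varieties (Theorem~\ref{th:ab}).

As in \cite{CL}, we use a curve $D$ with a map $\pi:D\to C$ and a map $\rho:D\to\PP^1$. But $\rho$ is far from solvable, and we do not look for a rational point in its fibers. We keep the points of odd degree in a fiber, send them to $C$, and add them. A parity argument shows that this never takes all of the fiber nor none of it. A monodromy computation shows that the sums are equidistributed.

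The idea of splitting a fiber by parity and then taking a trace is due to Im and Larsen \cite{IL1}. They used it to prove that rational points are dense on abelian varieties over infinite fields with procyclic Galois group and characteristic not $2$. They need a cover whose discriminant curve is rational, and they obtain it by solving a non-linear system over an extension of the base field. We allow the discriminant curve to have large genus. We twist it, and we use a pencil of odd degree on it. So the covers can be computed over $K$, no equal-degree factorization is needed, and characteristic $2$ is included.

We do not solve the problem of encoding into an arbitrary curve. We do obtain encodings into almost all curves of genus $3$, a positive proportion of the curves of genus $4$, and a positive proportion of the hyperelliptic curves of each genus (Theorem~\ref{th:curves}). As in \cite{CL}, these require a probabilistic precomputation.

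Section~\ref{sec:gen} collects definitions and three lemmas about covers of the line. The encoding into Jacobians is built and analyzed in Section~\ref{sec:jac}. Section~\ref{sec:var} treats abelian varieties, and curves given without a point. Section~\ref{sec:curves} is about encodings into curves. Section~\ref{sec:q} lists what remains open.

\section{Definitions and generalities}\label{sec:gen}

Sections~\ref{sec:compl} and~\ref{sec:enc} fix the algorithmic setting. Sections~\ref{sec:simple} and~\ref{sec:wreath} study simple covers and their monodromy. Section~\ref{sec:res} attaches a twisted resolvent to such a cover.

\subsection{Bounded complexity}\label{sec:compl}

Let $p$ be the characteristic of $K$ and $\Kb$ an algebraic closure. Curves are projective, smooth and absolutely integral unless otherwise stated. We fix $g\ge1$. A curve of genus $g$ is given by a plane model whose degree is bounded in terms of $g$. Implied constants depend only on $g$, and so does the meaning of ``$q$ is large''. The letter $u$ stands for a non-square in $K$ if $q$ is odd. If $q$ is even it stands for an element of absolute trace $1$, which is found by linear algebra.

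Integral closures, Riemann-Roch spaces and divisor classes are computed as in \cite{He}. We keep divisors as fractional ideals and never split them into places. So we only use linear algebra, gcds and squarefree parts, all of which are deterministic.

A constructible set has \emph{bounded complexity} if it is defined over $\Kb$ by a first order formula of length $O(1)$ with parameters in $K$. Linear equivalence of divisors of bounded degree, on a curve of bounded degree, is such a condition. Quantifier elimination over algebraically closed fields is uniform in the characteristic. We use the following consequences.

Let $X\subset\AAA^m$ have bounded complexity and dimension less than $m$. Multiplying the non-zero polynomials in a quantifier-free description of $X$, we find a hypersurface of degree $O(1)$ that contains $X$. So $X$ has $O(q^{m-1})$ rational points. For large $q$ we find a rational point outside $X$ by trying $O(1)$ points in a grid. We can also test whether $X$ is finite. If so, it has $O(1)$ points, and the rational ones are found among the roots of polynomials of degree $O(1)$. If $X$ is a single point, gcds and $p$-th roots suffice to compute it.

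\subsection{Encodings}\label{sec:enc}

An \emph{encoding} is a map defined on $K$ that can be evaluated in deterministic polynomial time and whose fibers have $O(1)$ elements. Following \cite{FFSTV}, a map $f:K\to J(K)$ is \emph{$B$-well distributed} if
\[\Bigl|\sum_{t\in K}\eta(f(t))\Bigr|\le B\sqrt q\]
for every non-trivial character $\eta$ of $J(K)$. Set
\[F_m(t_1,\dots,t_m)=f(t_1)+\dots+f(t_m),\]
let $N_m(P)$ be the number of preimages of $P$ under $F_m$, and let $h=\#J(K)=q^g(1+O(q^{-1/2}))$. Orthogonality of characters, Parseval's identity and the Cauchy-Schwarz inequality give
\begin{equation}\label{eq:reg}
\Bigl|N_m(P)-\frac{q^m}{h}\Bigr|\le (B\sqrt q)^m
\quad\text{and}\quad
\sum_{P}\Bigl|\frac{N_m(P)}{q^m}-\frac1h\Bigr|\le \sqrt h\,\Bigl(\frac{B}{\sqrt q}\Bigr)^m .
\end{equation}
Assume $B=O(1)$. For $m\ge g+1$ the distribution of $F_m$ is then within $O(q^{-1/2})$ of the uniform one. And for every $P$,
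\begin{equation}\label{eq:point}
N_{2g+1}(P)=\frac{q^{2g+1}}{h}\bigl(1+O(q^{-1/2})\bigr).
\end{equation}

A map $F$ between finite sets is \emph{$\epsilon$-admissible} if it is computable in deterministic polynomial time, if it sends the uniform distribution within $\epsilon$ of the uniform one, and if a probabilistic polynomial time algorithm samples each fiber within $\epsilon$ of uniformly. For negligible $\epsilon$, the composite of such a map with a random oracle is indifferentiable from a random oracle \cite[Theorem 1]{Br}.

\subsection{Simple covers}\label{sec:simple}

A separable map $\varphi:C\to\PP^1$ of degree $n$ is \emph{simple} if each geometric fiber has at least $n-1$ points. We allow $p=2$, where the ramification is wild.

Let $P_0\in C(K)$ and $n=2g+3$. By Riemann-Roch, every effective divisor of degree at most $4$ imposes independent conditions on the linear system $|nP_0|$. Let $\Sigma\subset|nP_0|$ be the closed set of divisors that contain some $3Q$ or some $2Q+2Q'$. It has codimension at least $2$. A divisor containing $2P_0$ lies in $\Sigma$ only if it contains $3P_0$, or $2P_0+2Q$ for some $Q$. So a general divisor $\Delta_\infty\ge2P_0$ in $|nP_0|$ is not in $\Sigma$. A general $\Delta_0\in|nP_0|$ is disjoint from $\Delta_\infty$ and lies outside the cone over $\Sigma$ with vertex $\Delta_\infty$. The pencil spanned by $\Delta_0$ and $\Delta_\infty$ then has no base point and avoids $\Sigma$. It defines a simple cover.

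The pairs of sections that fail these conditions form a set of bounded complexity and positive codimension in a vector space. So Section~\ref{sec:compl} provides a good pair over $K$.

\begin{lemma}\label{lem:simple}
Let $q$ be large. Given a curve $C$ of genus $g$ and $P_0\in C(K)$, one can compute in deterministic polynomial time a simple cover $C\to\PP^1$ of degree $2g+3$ that is ramified at $P_0$.
\end{lemma}

\subsection{\'Etale covers above a simple cover}\label{sec:wreath}

We work over $\Kb$. Let $\psi:H\to\PP^1$ be a simple cover of degree $k\ge3$. Let $V\to H$ be a connected \'etale Galois cover with group $\Gamma$. We compute the monodromy group $M$ of $V\to\PP^1$. The argument is classical; see \cite{BF} for cyclic $\Gamma$.

The geometric generic fiber is a union of $k$ torsors under $\Gamma$. Choosing a point in each of them identifies it with $\{1,\dots,k\}\times\Gamma$, and embeds $M$ in $\Gamma^k\rtimes S_k$. For $i\ne j$ and $\gamma\in\Gamma$, let $r_{ij}(\gamma)$ be the involution that exchanges $(i,a)$ and $(j,\gamma a)$ for every $a$, and fixes all other points. Since $\psi$ is simple and $V\to H$ is \'etale, every non-trivial inertia group has order $2$ and is generated by some $r_{ij}(\gamma)$. The inertia groups generate $M$, because $\PP^1$ is simply connected.

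The pairs $\{i,j\}$ that occur are the edges of a connected graph. Take a spanning tree, and choose the base points so that its edges give elements $r_{ij}(1)$. These generate $S_k$. So the set
\[\Lambda=\{\gamma\in\Gamma : r_{ij}(\gamma)\in M\}\]
does not depend on $(i,j)$. It is a subgroup, since $r_{23}(\delta)r_{12}(\gamma)r_{23}(\delta)=r_{13}(\delta\gamma)$. The generators of $M$ preserve $\{1,\dots,k\}\times\Lambda$, and $M$ is transitive. So $\Lambda=\Gamma$.

Thus $M$ contains $r_{12}(1)r_{12}(\gamma)=(\gamma,\gamma^{-1},1,\dots,1)$ for every $\gamma$. It also contains $(\delta,1,\delta^{-1},1,\dots,1)$ for every $\delta$. Their commutator is $([\gamma,\delta],1,\dots,1)$.

\begin{lemma}\label{lem:wreath}
For suitable base points, $M$ is the group generated by all the $r_{ij}(\gamma)$. It maps onto $S_k$ and contains $[\Gamma,\Gamma]^k$. If $\Gamma$ is abelian then $M=T\rtimes S_k$, where $T\subset\Gamma^k$ is the group of vectors with sum zero.
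\end{lemma}

\subsection{The twisted resolvent}\label{sec:res}

Let $\varphi:C\to\PP^1$ be a simple cover over $K$, of odd degree $n\ge3$. Its geometric monodromy group is $S_n$ by Lemma~\ref{lem:wreath}. Let $y_1,\dots,y_n$ be the conjugates of a generator of $K(C)$ over $K(\PP^1)$. The \emph{twisted resolvent} $H$ is the double cover of $\PP^1$ with equation
\[v^2=u\prod_{i<j}(y_i-y_j)^2\quad(q\text{ odd}),\qquad
v^2+v=u+\sum_{i<j}\frac{y_iy_j}{(y_i+y_j)^2}\quad(q\text{ even}).\]
The second formula uses Berlekamp's discriminant \cite{Be2}. Without $u$, these are the equations of the double cover given by the sign character. For $n=3$ and $u=-3$ we recover the resolvent of \cite{CL}.

Let $D$ be the normalization of $C\times_{\PP^1}H$. Over $\Kb$, let $X$ be the Galois closure of $\varphi$. Then $H=X/A_n$ and $D=X/A_{n-1}$. So both are absolutely integral. The inertia groups meet $A_n$ trivially, so $D\to H$ is \'etale of degree $n$. At each branch point, $H$ and $C$ have the same quadratic local extension over $\Kb$. So their differents have the same degree, and $H$ has genus $g+n-2$.

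By construction, the sign character of the \'etale cover $D\to H$ is the character of the quadratic extension of $K$. So if $R$ is a closed point of $H$ of degree $r$, the Frobenius of $K(R)$ permutes the $n$ points above $R$ with sign $(-1)^r$. Assume that $r$ is odd. This permutation is odd, so it has a cycle of even length. It also has a cycle of odd length, because $n$ is odd. A cycle of length $c$ is a closed point of $D$ of degree $rc$.

\begin{lemma}\label{lem:par}
The cover $D\to H$ is \'etale of degree $n$, and $H$ has genus $g+n-2$. Above each closed point of $H$ of odd degree, $D$ has a closed point of odd degree and a closed point of even degree.
\end{lemma}

\section{Jacobians}\label{sec:jac}

We are given $C$, a point $P_0\in C(K)$, and $u$. We assume that $q$ is large. Section~\ref{sec:cons} defines the encoding. Section~\ref{sec:mono} contains the main geometric step. We deduce the distribution in Section~\ref{sec:sums}, and the hash function in Section~\ref{sec:hash}.

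\subsection{The construction}\label{sec:cons}

Lemma~\ref{lem:simple} gives a simple cover $\varphi:C\to\PP^1$ of degree $n=2g+3$, ramified at $P_0$. Its twisted resolvent $H$ has genus $3g+1$. It is ramified above $\varphi(P_0)$, so we know a rational point on $H$. Applying Lemma~\ref{lem:simple} to $H$ we obtain a simple cover $\psi:H\to\PP^1$ of degree $k=6g+5$. Let $\pi:D\to C$ be the projection, and let $\rho$ be the composite of $D\to H$ and $\psi$.
\[\xymatrix{
 & D\ar[dl]_{\pi}\ar[d]^{\text{\'etale}}\ar[dr]^{\rho} & \\
C\ar[dr]_{\varphi} & H\ar[d]\ar[r]_{\psi} & \PP^1\\
 & \PP^1 &
}\]
The map $\rho$ has degree $N=nk$. Let $U\subset\AAA^1$ be the complement of the branch locus of $\psi$. The different of $\psi$ has degree $18g+10$, so we remove at most that many points. The map $\rho$ is \'etale over $U$.

For $t\in U(K)$, let $E_t$ be the sum of the closed points \emph{of odd degree} in $\rho^{-1}(t)$. We set
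\begin{equation}\label{eq:f}
f(t)=\bigl[\pi_*E_t-(\deg E_t)P_0\bigr]\in J(K).
\end{equation}
For the other values of $t$ in $K$ we set $f(t)=0$.

We can compute $E_t$ without factoring. Let $A$ be the algebra of the fiber, of dimension $N$ over $K$. The matrix $\Phi$ of the $q$-th power map on $A$ costs $O(\log q)$ operations. Let $m$ be the odd part of $N!$. Then $\Phi^m$ is the identity on exactly those factors of $A$ that have odd degree. So the image of $\Phi^m-1$ generates the ideal of $E_t$. The remaining steps cost $O(1)$ operations.

A geometric fiber of $\rho$ over $U$ is the union of $k$ fibers of $D\to H$, which we call its \emph{blocks}. We say that a subset of the fiber \emph{cuts a block} if it meets some block without containing it. Since $k$ is odd, $\psi^{-1}(t)$ has a closed point of odd degree. Lemma~\ref{lem:par} applies to this point.

\begin{lemma}\label{lem:cut}
For every $t\in U(K)$, the set of geometric points of $E_t$ cuts a block.
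\end{lemma}

For example, let $g=2$, so that $n=7$ and $k=17$. Suppose that $\psi^{-1}(t)$ has two closed points, of degrees $3$ and $14$. Frobenius acts above the first one by an odd permutation, say of cycle type $(3,4)$. Then $D$ has points of degrees $9$ and $12$ there, and $E_t$ is the point of degree $9$.

\subsection{Partial sums in a fiber}\label{sec:mono}

In this section we work over $\Kb$. Let $Z$ be the Galois closure of $\rho$, and let $\Omega$ be the geometric generic fiber of $\rho$. Each $\omega\in\Omega$ gives a map $Z\to D$. We call $\pi_\omega:Z\to C$ its composite with $\pi$. For $I\subset\Omega$ we set
\[\nu_I:Z\longrightarrow J,\qquad z\longmapsto\sum_{\omega\in I}[\pi_\omega(z)-P_0].\]
If $I$ is a union of blocks then $\nu_I$ is constant. We prove that otherwise no cyclic \'etale cover of $J$ splits over $Z$.

Let $\ell$ be a prime, possibly equal to $p$, and let $y\ne0$ be in $H^1(J,\ZZ/\ell)$. Its restriction to $C$ is non-zero \cite[Proposition 9.1]{Mi}. It defines a connected \'etale cover $Y\to C$ with group $\ZZ/\ell$. Addition on $J$ induces addition on its fundamental group. So, still writing $y$ for the restriction,
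\begin{equation}\label{eq:add}
\nu_I^*y=\sum_{\omega\in I}\pi_\omega^*y .
\end{equation}

We first apply Lemma~\ref{lem:wreath} to $Y\to C$ and $\varphi$. The Galois closure $V$ of $Y\to\PP^1$ has group $T\rtimes S_n$, where $T\subset(\ZZ/\ell)^n$ consists of the vectors with sum zero. Its non-trivial inertia groups have order $2$ and map to transpositions. So the subgroup
\[\Gamma=T\rtimes A_n\]
acts freely on $V$, and $V/\Gamma=H$. The cover $Y\times_CD\to H$ is the one associated with $V\to H$ and with the $\Gamma$-set $\{1,\dots,n\}\times\ZZ/\ell$.

We check that $T\subset[\Gamma,\Gamma]$. Let $(e_i)$ be the basis of $(\ZZ/\ell)^n$. Given $i\neq j$, choose two more indices $a$ and $b$, as we may since $n\ge5$. The $3$-cycle $\tau=(i\,j\,b)$ satisfies
\[\tau(e_i-e_a)-(e_i-e_a)=e_j-e_i.\]
So $e_j-e_i$ is a commutator. These vectors generate $T$.

We now apply Lemma~\ref{lem:wreath} to $V\to H$ and $\psi$. The monodromy group of $V\to H\to\PP^1$ contains $T^k$. Assume that $I$ cuts a block, and choose $\omega_1\in I$ and $\omega_2\notin I$ in this block. Then the absolute Galois group of $\Kb(t)$ contains an element $\gamma$ with the following action on the generic fiber of $Y\times_CD$. It fixes $\Omega$ pointwise. It translates by $1$ above $\omega_1$, by $-1$ above $\omega_2$, and by $0$ above all other points of $\Omega$.

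Since $\gamma$ fixes $\Omega$, it fixes $\Kb(Z)$. The value of $\pi_\omega^*y$ at $\gamma$ is the translation above $\omega$. So the class~(\ref{eq:add}) takes the value $1$ at $\gamma$, and it is not zero.

It follows that $\nu_I(Z)$ lies in no translate of a proper abelian subvariety $A\subset J$. Otherwise, take $\ell$ prime to $p$ and a non-zero class in $H^1(J/A,\ZZ/\ell)$. Its pull-back would be non-zero on $J$ and zero on $Z$.

\begin{lemma}\label{lem:main}
If $I$ cuts a block, then $\nu_I^*:H^1(J,\ZZ/\ell)\to H^1(Z,\ZZ/\ell)$ is injective for every prime $\ell$. The differences of points of $\nu_I(Z)$ generate $J$. In particular $\nu_I$ is not constant.
\end{lemma}

Let $P\in J(K)$ and let $t\in U(K)$ satisfy $f(t)=P$. By Lemma~\ref{lem:cut}, some subset of $\rho^{-1}(t)$ cuts a block and has sum $P$ in $J$. The values of $t$ with this property form a set of bounded complexity, and this set is finite by Lemma~\ref{lem:main}. So the fibers of $f$ have $O(1)$ elements.

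\subsection{Character sums}\label{sec:sums}

Let $\eta$ be a non-trivial character of $J(K)$. The Lang isogeny of $J$ is a geometrically connected \'etale cover with group $J(K)$. Together with $\eta$ it gives a rank one local system $\mathcal L_\eta$ on $J$, whose Frobenius trace at $P\in J(K)$ is $\eta(P)$ \cite[Chapter VI]{Se}. A suitable power of $\eta$ has prime order. So Lemma~\ref{lem:main} shows that $\nu_I^*\mathcal L_\eta$ is geometrically non-trivial whenever $I$ cuts a block.

Let $\mathcal Z\to U$ be the $S_N$-torsor of numberings $(R_1,\dots,R_N)$ of the fibers of $\rho$. Its geometric components are open subsets of copies of $Z$. For $\sigma\in S_N$, let $\mathcal Z_\sigma$ be the twist whose rational points are the numberings on which Frobenius acts by $R_i\mapsto R_{\sigma(i)}$. Let $I_\sigma$ be the union of the cycles of $\sigma$ of odd length. The map
\[\nu_\sigma:\mathcal Z_\sigma\longrightarrow J,\qquad (R_i)_i\longmapsto\sum_{i\in I_\sigma}[\pi(R_i)-P_0]\]
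is defined over $K$. It takes the value $f(t)$ at every rational point above $t$. Each $t\in U(K)$ has $N!$ numberings, and each numbering is rational for exactly one $\sigma$. So
\begin{equation}\label{eq:sum}
\sum_{t\in U(K)}\eta(f(t))=\frac1{N!}\sum_{\sigma\in S_N}\ \sum_{z\in\mathcal Z_\sigma(K)}\eta(\nu_\sigma(z)).
\end{equation}

Consider a component of $\mathcal Z_\sigma$ that has a rational point. It is absolutely integral. The partition of $\{1,\dots,N\}$ into blocks is constant on it. By Lemma~\ref{lem:cut}, applied at the rational point, $I_\sigma$ cuts a block. So $\nu_\sigma^*\mathcal L_\eta$ is geometrically non-trivial on this component, and it is unramified on the smooth completion. By Weil's theorem, the sum of its traces over the rational points of the completion has absolute value at most $(2g_Z-2)\sqrt q$.

Let $e$ be the degree of $Z\to\PP^1$. Since $D\to H$ is \'etale, the non-trivial local extensions of $Z\to\PP^1$ are the quadratic local extensions of $\psi$. The Hurwitz formula gives
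\[2g_Z-2=e\Bigl(-2+\frac{18g+10}{2}\Bigr)=(9g+3)e.\]
There are $N!/e$ geometric components, and completing them adds at most $(18g+11)N!$ points in all. So the inner sum in~(\ref{eq:sum}) is bounded by $N!\,((9g+3)\sqrt q+18g+11)$. At most $18g+10$ elements of $K$ lie outside $U$. We conclude that $f$ is $B$-well distributed with
\[B=70\,g\,N!.\]

\subsection{Hashing}\label{sec:hash}

We prove that $F_{3g+1}$ is admissible. By~(\ref{eq:reg}) it only remains to sample its fibers.

Let $I_1,\dots,I_g$ be subsets of $\Omega$ that each cut a block. The map
\[\mu:Z^g\longrightarrow J,\qquad (z_i)_i\longmapsto\sum_i\nu_{I_i}(z_i)\]
is surjective. Indeed, let $X\subset J$ be closed and irreducible. If $X+\nu_{I_i}(Z)$ has the same dimension as $X$, then $X$ is stable under the differences of points of $\nu_{I_i}(Z)$, and so $X=J$ by Lemma~\ref{lem:main}. Thus each summand raises the dimension by one. In particular $\mu$ is generically finite.

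For $Q\in J(\Kb)$, let $X_Q\subset U^g$ be the set of $(t_1,\dots,t_g)$ such that the fibers $\rho^{-1}(t_i)$ have subsets that each cut a block and have total sum $Q$. It has bounded complexity. It contains all the solutions of $F_g=Q$ in $U(K)^g$. There are finitely many maps $\mu$, so $X_Q$ is finite for $Q$ outside a proper closed subset of $J$. When it is finite it has at most $b=O(1)$ points.

Call $\mathbf t\in K^g$ \emph{good} if it lies in $U^g$ and $X_{F_g(\mathbf t)}$ is finite. The union of the infinite sets $X_Q$ has bounded complexity. It has dimension less than $g$, because the maps $\mu$ are dominant. So all but $O(q^{g-1})$ tuples are good.

Given $P\in J(K)$ we proceed as follows. We choose $\mathbf s\in K^{2g+1}$ and $j\in\{1,\dots,b\}$ at random, and set $Q=P-F_{2g+1}(\mathbf s)$. If $X_Q$ is finite, we list its rational points $\mathbf t$ such that $F_g(\mathbf t)=Q$, using probabilistic root finding. If this list has a $j$-th element $\mathbf t$, we output $(\mathbf s,\mathbf t)$. In all other cases we start again.

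The output is uniform among the preimages $(\mathbf s,\mathbf t)$ of $P$ with $\mathbf t$ good. By~(\ref{eq:point}), every $\mathbf t$ extends to $(1+O(q^{-1/2}))q^{2g+1}/h$ preimages of $P$. So we miss a proportion $O(1/q)$ of the fiber. Each round succeeds with probability $(1+O(q^{-1/2}))/b$, so we may stop after $O(\log q)$ rounds. This completes the proof of the main theorem.

\begin{theorem}\label{th:jac}
Let $g\ge1$, let $N=(2g+3)(6g+5)$, and let $q$ be a prime power that is large enough in terms of $g$. Given a curve $C/K$ of genus $g$, a point of $C(K)$, and a non-square in $K$ if $q$ is odd, one constructs in deterministic polynomial time a map $f:K\to J(K)$ with the following properties.
\begin{enumerate}
\item It is evaluated deterministically with $O(\log q)$ operations in $K$.
\item Its fibers have $O(1)$ elements.
\item For every non-trivial character $\eta$ of $J(K)$, one has $|\sum_{t\in K}\eta(f(t))|\le70\,g\,N!\,\sqrt q$.
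\item Every point of $J(K)$ is a sum of $2g+1$ values of $f$.
\item The map $(t_i)_i\mapsto f(t_1)+\dots+f(t_{3g+1})$ is $O(q^{-1/2})$-admissible. It therefore gives an indifferentiable hash function into $J(K)$.
\end{enumerate}
\end{theorem}

In particular, if $J(K)$ has prime order, one of any $O(1)$ values of $f$ is a generator.

\section{Variations}\label{sec:var}

\subsection{Abelian varieties}

Let $A/K$ be an abelian variety of dimension $a\ge1$. We assume that a projective model and the group law are given with bounded complexity. In this section the implied constants depend on that bound.

By Bertini's theorem, $a-1$ general quadrics through the origin cut out a chain of smooth subvarieties of $A$ that ends with a curve $C$. We find such quadrics over $K$ as in Section~\ref{sec:compl}. An ample divisor on a connected smooth projective variety of dimension at least $2$ is connected \cite[III.7.9]{Ha}. We apply this repeatedly, to $A$ and to its \'etale covers. So $C$ is absolutely integral, and every connected \'etale cover of $A_{\Kb}$ remains connected over $C$.

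Take the origin as $P_0$. Let $\alpha:J\to A$ be the homomorphism that extends the inclusion of $C$. We have just seen that $\alpha^*$ is injective on $H^1(A_{\Kb},\ZZ/\ell)$ for every $\ell$. By Lemma~\ref{lem:main}, $\alpha\circ\nu_I$ is not constant when $I$ cuts a block. So $\alpha\circ f$ has fibers of size $O(1)$. Let $\eta$ be a non-trivial character of $A(K)$. The Lang isogenies commute with $\alpha$, so $\mathcal L_{\eta\circ\alpha}=\alpha^*\mathcal L_\eta$ is non-trivial. Hence $\eta\circ\alpha$ is non-trivial, and Theorem~\ref{th:jac} applies to it. Finally $\alpha(f(t))$ is the sum in $A$ of the points of $\pi_*E_t$, and Section~\ref{sec:compl} computes it.

\begin{theorem}\label{th:ab}
Let $A/K$ be a non-zero abelian variety of bounded complexity, and let $q$ be large. Given a non-square in $K$ if $q$ is odd, one constructs in deterministic polynomial time an $O(1)$-well distributed encoding $K\to A(K)$.
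\end{theorem}

\subsection{Curves given without a point}

A recent preprint \cite{OA} gives a deterministic polynomial time algorithm for factoring polynomials over prime fields. By Berlekamp's reduction \cite{Be1} this extends to all finite fields. We use that result in this section only, to dispense with $P_0$ and $u$.

By factoring we find a point of $C$ over an extension $K'/K$ of degree $d=O(1)$. For odd $q$ we find a non-square in $K'$ by taking repeated square roots of $-1$. Theorem~\ref{th:jac} gives a map $f:K'\to J(K')$, which we compose with the trace to $J(K)$. The trace is surjective by Lang's theorem, since its kernel on the Weil restriction is connected. So the composite is again well distributed.

Over $\Kb$, the $d$ conjugates of $t\in K'$ are independent coordinates on $\AAA^d$. The trace of $f(t)$ is a sum of $d$ terms. Unless $t\notin U$, the $j$-th term is a value of one of finitely many non-constant maps, at a point above the $j$-th coordinate. So the $t\in K'\simeq K^d$ for which this trace vanishes lie in a set of bounded complexity and dimension less than $d$. We find a point outside this set in a grid. Small fields are handled by exhaustive search.

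\begin{theorem}
Fix $g\ge1$. Using the factoring algorithm of \cite{OA}, one finds in deterministic polynomial time a non-zero rational point on the Jacobian of any curve of genus $g$ over any finite field, whenever such a point exists.
\end{theorem}

\section{Curves}\label{sec:curves}

We now assume that $q$ is odd, and we look for points on $C$ itself. An odd permutation of three letters has exactly one fixed point. So for $n=3$, a rational point on the twisted resolvent gives a rational point on $C$. This is the mechanism of \cite{CL}, and it is used in this form in \cite{FJ}. We need a way to encode into resolvents of large genus.

In this section we allow a probabilistic precomputation. With $O(\log q)$ precomputed random trials one could then encode into any curve. As in the works just quoted, the point is to use a bounded number of trials.

\subsection{Rational branch points}

Im and Larsen \cite{IL2} deduced from the Hales-Jewett theorem that a hyperelliptic curve with rational Weierstrass points has infinitely many points over any infinite field with finitely generated Galois group and characteristic not $2$. Over a finite field, one identity replaces the combinatorics. Let $d$ be even and let $w(x)=c\prod_{i=1}^d(x-a_i)$. Then
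\begin{equation}\label{eq:id}
w\Bigl(\frac t2\Bigr)\prod_{j=1}^d w(t-a_j)
= c\,\Bigl(\Bigl(\frac c2\Bigr)^{d/2}\prod_{i\le j}(t-a_i-a_j)\Bigr)^2 .
\end{equation}
Indeed, each factor $t-a_i-a_j$ with $i<j$ occurs twice in the product over $j$. Each factor $t-2a_i$ occurs once there, and once in $w(t/2)$.

Assume that $c\in K^*$ and that the $a_i$ are in $K$. The left side of~(\ref{eq:id}) has an odd number of factors. So for every $t\in K$, at least one of the $d+1$ elements
\[t/2,\quad t-a_1,\quad\dots,\quad t-a_d\]
is an $x$ such that $c\,w(x)$ is a square, possibly zero. Let $x(t)$ be the first one.

Let $\varphi:C\to\PP^1$ be a simple cover of degree $2$ or $3$, whose $d$ branch points are all rational. For large $q$, Weil's bound gives an unramified rational fiber on which Frobenius is trivial if the degree is $2$, and odd if the degree is $3$. We move this fiber to infinity. Up to squares, the discriminant of $\varphi$ is then a polynomial $w$ as above. Its leading coefficient $c$ is a square in degree $2$, and a non-square in degree $3$.

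If $w(x(t))=0$, the ramification point above $x(t)$ is rational, and we output it. Otherwise Frobenius has the same sign above $x(t)$ as above infinity. In degree $2$ we obtain a point by taking a square root, which is deterministic given $u$. In degree $3$ the fiber has exactly one rational point, and we obtain it by a gcd. The output determines $x(t)$, and $x(t)$ leaves at most $d+1$ possibilities for $t$.

\begin{lemma}\label{lem:split}
Let $q$ be odd and large. Let $C\to\PP^1$ be a simple cover of degree $2$ or $3$ whose $d$ branch points are all rational. There is an encoding $K\to C(K)$ whose fibers have at most $d+1$ elements. It uses at most $d+1$ quadratic characters and one root computation.
\end{lemma}

\subsection{An example}

Let $q=83$ and let $C$ be the curve of genus $3$ with equation $y^2=w(x)$, where
\[w(x)=(x^2-1)(x^2-4)(x^2-9)(x^2-16).\]
Take $a_1=1$ and $t=10$. The first candidate is $5$, and $w(5)=34$ is not a square. The second one is $9$, and $w(9)=78=24^2$. We obtain the point $(9,24)$.

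\subsection{Two families of trigonal curves}\label{sec:trig}

We assume $p\ge5$ and work over $\Kb$. We consider two spaces $\mathcal V$ of forms
\[F=f_3(x)y^3+f_2(x)y^2+f_1(x)y+f_0(x)\]
on a ruled surface $S\to\PP^1$. In the first one $\deg f_i\le4-i$. These are the plane quartics through a fixed point $P$, the surface $S$ is the blow-up of $P$, and $g=3$. In the second one $\deg f_i\le3$, the surface is $\PP^1\times\PP^1$, and $g=4$. If $F$ defines a smooth curve, this curve is a triple cover of $\PP^1$ with $d=2g+4$ ramification points, counted with multiplicity. We prove that these points have Galois group $S_d$ over $\Kb(\mathcal V)$.

In both cases the restrictions of $F$ to two distinct fibers of $S$ can be any two cubic forms. For $e=2,3$, let $X_e$ be the set of pairs $(F,Q)\in\mathcal V\times S$ such that $F$ vanishes to order at least $e$ at $Q$ along the fiber. It is a vector bundle over $S$, of total dimension $\dim\mathcal V+2-e$. So a general $F$ has no point of ramification index $3$, and $X_2\to\mathcal V$ is generically \'etale of degree $d$. The triples $(F,Q,Q')$ with two ramification points in distinct fibers form a vector bundle over an open subset of $S\times S$. This is irreducible, so the Galois group is doubly transitive.

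The variety $X_3$ is irreducible. It contains smooth curves, for instance those with $f_1=f_2=0$ and general $f_0$, $f_3$. The triples $(F,Q,Q')$ with two points of index $3$ in distinct fibers have dimension $\dim\mathcal V-2$. So the image of $X_3$ is a hypersurface $\Theta\subset\mathcal V$, whose general member is smooth and has exactly one point of index $3$. Above that member, $X_2$ has one double point and $d-2$ simple points. Since $X_2$ is smooth, the inertia along $\Theta$ is generated by a transposition. A doubly transitive group containing a transposition is $S_d$.

For quartics we now let $P$ move. Let $\AAA^{15}$ be the space of all quartic forms and $L$ its function field. The pairs $(F,P)$ with $F(P)=0$ form a vector bundle over $\PP^2$ with fiber $\mathcal V$. Its function field is that of the generic quartic over $L$. Let $L'$ be the extension of this field obtained by numbering the ten ramification points. It has group $S_{10}$.

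The translates of $\Theta$ form a hypersurface in this bundle. It dominates $\AAA^{15}$, because a smooth quartic has finitely many inflection lines when $p\ge5$. The corresponding valuations of $L'$ are therefore trivial on $L$. So their inertia groups fix the algebraic closure of $L$ in $L'$. These groups generate $S_{10}$, and it follows that $L$ is algebraically closed in $L'$.

For a smooth quartic $F$, let $T_F$ be the variety of tuples $(P,Q_1,\dots,Q_{10})$ of points on it such that the projection from $P$ is simple, with distinct ramification points $Q_1,\dots,Q_{10}$. We have proved the following.

\begin{lemma}\label{lem:trig}
Let $p\ge5$. The variety of simple $(3,3)$-forms with numbered ramification points is absolutely irreducible of dimension $16$. For the generic quartic $F$, the curve $T_F$ is absolutely irreducible.
\end{lemma}

\subsection{The density of target curves}

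We count isomorphism classes over $K$. In a given genus the automorphism groups have bounded order. The number of classes has order of magnitude $q^{3g-3}$, and $q^{2g-1}$ for hyperelliptic curves.

Absolute irreducibility of $T_F$ is a constructible condition on $F$ over $\ZZ$ \cite[9.7.7]{EGA}. By Lemma~\ref{lem:trig} it fails for $O(q^{14})$ quartic forms over $K$. Each non-hyperelliptic curve of genus $3$ comes from a number of forms of order of magnitude $q^9$. So we lose $O(q^5)$ classes, and $O(q^5)$ more for the hyperelliptic ones. For the remaining curves, $T_F$ has $q+O(\sqrt q)$ rational points \cite{LW}. So a positive proportion of the points $P\in C(K)$ give a projection to which Lemma~\ref{lem:split} applies. We find one by random trials.

In genus $4$, Lemma~\ref{lem:trig} and the Lang-Weil estimate give $(1/12!+o(1))q^{16}$ simple $(3,3)$-forms with rational branch points. These are canonical models, so each curve comes from $O(q^7)$ forms. We obtain a number of classes of order of magnitude $q^9$.

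Finally, a proportion $1/(2g+2)!+o(1)$ of the $q^{2g+3}$ binary forms of degree $2g+2$ are squarefree and split. Each hyperelliptic curve comes from $O(q^4)$ forms.

\begin{theorem}\label{th:curves}
Let $q$ be a large power of a prime $p\ge5$. The following curves over $K$ have an encoding that uses $O(1)$ quadratic characters and one root computation.
\begin{enumerate}
\item A proportion $1-O(1/q)$ of all curves of genus $3$.
\item A fixed positive proportion of all curves of genus $4$.
\item For each $g\ge2$, a fixed positive proportion of all hyperelliptic curves of genus $g$.
\end{enumerate}
\end{theorem}

\section{Questions}\label{sec:q}

The constants in Theorem~\ref{th:jac} are very large, and we have made no attempt to reduce them. Is there an encoding whose character sums are bounded by $g^{O(1)}\sqrt q$? Can one make it injective, as in \cite{FJ}?

The problem of finding a point on an arbitrary curve in deterministic polynomial time remains open. In degree $4$ and higher, the sign of a permutation does not force a fixed point. So Section~\ref{sec:curves} does not reach a general curve of genus $5$. Radicals are not expected to go much further. Zariski \cite{Za} conjectured that no solvable cover of the line dominates a general curve of genus at least $7$, and we have not proved this. Theorem~\ref{th:jac} shows that hashing into Jacobians depends on neither question.

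\end{document}
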